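# Ultrafilters and codensity, block by block

Claude

*Autonomous unpublished manuscript*

**Abstract.** Leinster proved that if a full subcategory of finite sets contains a set with at least three elements, then its codensity monad in $\mathbf{Set}$ is the ultrafilter monad. We give a half-page proof from the definitions. A map to a finite set is a labelled partition, and the natural operations on labelled partitions are exactly the Boolean homomorphisms, applied block by block. This correspondence visibly respects composition, so the monad structures need no separate comparison. The same method gives a short proof of the codensity theorem for ultraproducts.

## 1. Introduction

**Theorem 1** (Leinster [11, Theorem 3.5]). *Let $\mathcal B$ be a full subcategory of $\mathbf{FinSet}$ containing a set with at least three elements. Then the codensity monad of $\mathcal B\hookrightarrow\mathbf{Set}$ is isomorphic, as a monad, to the ultrafilter monad.*

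The case $\mathcal B=\mathbf{FinSet}$ is due to Kennison and Gildenhuys [10]. Lawvere stated the underlying bijection when $\mathcal B$ has one object (see [11, Corollary 3.9]). Three cannot be lowered to two [11, Remark 3.7].

### Previous proofs

Leinster's proof has three stages.

1. He constructs integration against an ultrafilter and proves that it is natural in two variables.
2. He inverts this construction using a three-part form of the Galvin–Horn characterization of ultrafilters [7], [11, Proposition 1.5].
3. He identifies the monad structures by quoting a theorem of Börger [5]. He notes that a direct check, or his Proposition 5.3, could be used instead.

The account in [2] also uses the theorems of Galvin–Horn and Börger. Adámek and Sousa [3, Lemma 3.3] avoid Galvin–Horn when $\mathcal B=\mathbf{FinSet}$. They do so by mapping to a four-element set, which Theorem 1 does not provide.

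Lenke, Wittrock, Milius and Urbat [12] give a conceptual proof for $\mathbf{FinSet}$ from three inputs: a general presentation theorem for codensity monads (see also [14]), finite Stone duality, and the density of finite Boolean algebras. They also discuss the three-element threshold. For $\mathcal B=\{3\}$, their route requires the density of the eight-element Boolean algebra on its own. This is not an instance of the standard density theorems for free or finitely presentable algebras.

### What is new

The contribution is the proof. It compares the Kleisli categories of the two monads through a single equation, $(*)$ below.

- Naturality in the set, preservation of the unit and preservation of the multiplication all come from one observation: acting block by block respects composition.
- The Galvin–Horn argument is replaced by the one-line identity (4).
- No integration theory, theorem of Börger, duality theorem or density theorem is used, and no limit is computed.

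Section 2 gives the definitions, and Section 3 is the whole proof.

Sections 4 and 5 apply the method to the other two codensity theorems of [11]. For ultraproducts, it removes the computation of limits and codensity monads in Grothendieck constructions [11, 8.2–8.4]. It also yields a common generalization of the two versions of that theorem in [11].

### Credit for the ingredients

The description of a codensity monad by natural operations goes back to Linton [13]. The use of characteristic functions to prove $(*)$ follows Leinster, who treats singletons $D$. Homomorphisms act blockwise on partitions of unity in the theory of effect algebras, where full embedding theorems are known [15], [1, Theorem III.2]. It is also known there that additive unital maps of Boolean algebras are homomorphisms [8, Lemma 2.4]. None of these results is assumed below.

## 2. The two monads

We present each monad by a functor $J\colon\mathcal A\to\mathcal K$ that is the identity on objects and has a right adjoint. If $\varepsilon$ is the counit, the induced monad $(T,\eta,\mu)$ is determined by

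$$\varepsilon\circ JTp=Jp\circ\varepsilon,\qquad \varepsilon\circ J\eta=1,\qquad \varepsilon\circ J\mu=\varepsilon\circ\varepsilon. \tag{1}$$

Composing $J$ with an isomorphism of categories changes neither the existence of the right adjoint nor the monad.

**The codensity monad.** Let $\mathcal B$ be a full subcategory of $\mathcal A$. A *cone* $\alpha\colon Z\rightsquigarrow X$ assigns to each map $f\colon X\to B$ with $B\in\mathcal B$ a map $\alpha f\colon Z\to B$, subject to

$$\alpha(\theta\circ f)=\theta\circ\alpha f\qquad\text{for all }\theta\colon B\to B'\text{ in }\mathcal B.$$

This is just a cone with vertex $Z$ on the diagram defining $TX=\lim_{f\colon X\to B}B$.

Cones $\beta\colon W\rightsquigarrow Z$ and $\alpha\colon Z\rightsquigarrow X$ compose, by $f\mapsto\beta(\alpha f)$. So they form a category $\mathbf{Cone}$ with the same objects as $\mathcal A$. Define $J\colon\mathcal A\to\mathbf{Cone}$ by $(Jp)f=f\circ p$.

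By the definition of a limit, all the limits $TX$ exist exactly when $J$ has a right adjoint. The induced monad is the *codensity monad* of $\mathcal B\hookrightarrow\mathcal A$. Indeed, the counit is the limit cone $f\mapsto\pi_f$, and (1) becomes the usual defining equations [3, §1], [12, §3]:

$$\pi_f\circ Tp=\pi_{fp},\qquad \pi_f\circ\eta=f,\qquad \pi_f\circ\mu=\pi_{\pi_f}. \tag{2}$$

**The ultrafilter monad.** Let $\mathcal K$ be the category whose objects are sets and whose morphisms from $Z$ to $X$ are the Boolean homomorphisms $PX\to PZ$ between power sets. Define $J\colon\mathbf{Set}\to\mathcal K$ by $Jp=p^{-1}$.

An ultrafilter on $X$ is a homomorphism $PX\to2$. So a homomorphism $PX\to PZ=2^Z$ is a map from $Z$ to the set $UX$ of ultrafilters, and $U$ is right adjoint to $J$. The induced monad is the *ultrafilter monad*. Indeed, the counit is $A\mapsto A^\#=\{\mathcal U:A\in\mathcal U\}$, and (1) becomes the usual formulas:

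$$Up(\mathcal U)=\{A:p^{-1}A\in\mathcal U\},\quad \eta(x)=\{A:x\in A\},\quad \mu(\mathfrak U)=\{A:A^\#\in\mathfrak U\}. \tag{3}$$

Formulas (2) and (3) are recorded so that the reader can recognize the monads. The next section does not use them.

## 3. Proof of Theorem 1

Fix $\Omega\in\mathcal B$ with three distinct elements, named $0,1,2$. For a subset $A$ of any set, let $\chi_A$ be the $\Omega$-valued function equal to $1$ on $A$ and $0$ elsewhere. Regard a map $f\colon X\to B$ as a partition of $X$ into the possibly empty *blocks* $f^{-1}(b)$, labelled by $b\in B$.

**Proposition.** *For all sets $X$ and $Z$, the equation*

$$h(f^{-1}D)=(\alpha f)^{-1}D\qquad(B\in\mathcal B,\ f\colon X\to B,\ D\subseteq B) \tag{$*$}$$

*defines a bijection between Boolean homomorphisms $h\colon PX\to PZ$ and cones $\alpha\colon Z\rightsquigarrow X$.*

*Proof.* **Given $h$,** equation $(*)$ forces $\alpha f$ to be obtained by applying $h$ to each block of $f$. The result is a partition of $Z$, because $B$ is finite. Composing with a map $\theta$ merely merges and relabels blocks. Since $h$ preserves finite unions, $\alpha$ is therefore a cone, and it satisfies $(*)$.

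**Given $\alpha$,** equation $(*)$ forces $hA=(\alpha\chi_A)^{-1}(1)$. This $h$ does satisfy $(*)$, because $\chi_{f^{-1}D}=\chi_D\circ f$ and so

$$h(f^{-1}D)=(\chi_D\circ\alpha f)^{-1}(1)=(\alpha f)^{-1}D.$$

By $(*)$, for each fixed $f$ the map $h$ preserves complements and unions of sets of the form $f^{-1}D$. Any two disjoint subsets of $X$ are the blocks labelled $1$ and $2$ of a single $f\colon X\to\Omega$. Hence $h$ preserves complements and unions of two disjoint sets. For arbitrary $A,C\subseteq X$, it follows that

$$h(A\cup C)=h(A\setminus C)\cup h(A\cap C)\cup h(C\setminus A)=hA\cup hC. \tag{4}$$

So $h$ is a Boolean homomorphism. $\square$

Applying $h$ and then $h'$ to each block is applying $h'h$ to each block. Applying $p^{-1}$ to each block of $f$ gives $f\circ p$. The Proposition is therefore an isomorphism of categories $\mathcal K\cong\mathbf{Cone}$ that commutes with the functors from $\mathbf{Set}$. Hence the two functors induce the same monad, which proves Theorem 1. $\blacksquare$

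The third element of $\Omega$ was used exactly once, to place two disjoint sets in one partition.

## 4. Ultraproducts

Let $\mathcal E$ be a category with small products and filtered colimits. We use the category $\mathbf{Fam}(\mathcal E)$ of [11, §8]. An object $(X,S)$ is a set $X$ with a family $(S_x)_{x\in X}$ of objects of $\mathcal E$. A map $(p,\phi)\colon(Z,R)\to(X,S)$ is a function $p\colon Z\to X$ with maps $\phi_z\colon S_{pz}\to R_z$. Let $\mathbf{Fam}_{\mathcal B}(\mathcal E)$ be the full subcategory of families indexed by sets in $\mathcal B$.

**Theorem 2.** *For $\mathcal B$ as in Theorem 1, the codensity monad of $\mathbf{Fam}_{\mathcal B}(\mathcal E)\hookrightarrow\mathbf{Fam}(\mathcal E)$ exists and is isomorphic to the ultraproduct monad.*

For $\mathcal B=\mathbf{FinSet}$ this is [11, Theorem 8.5], where the case $\mathcal E=\mathbf{Set}$ is credited to the referee. For general $\mathcal B$, the version in [11] assumes that $\mathcal E$ has all small colimits. A treatment of ultraproducts by duality appears in [12].

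**The ultraproduct monad.** For $A\subseteq X$ put $S(A)=\prod_{x\in A}S_x$, and write $\mathrm{res}$ for the projections $S(C)\to S(A)$ when $A\subseteq C$. The ultraproduct at $\mathcal U\in UX$ is $\prod_{\mathcal U}S=\operatorname{colim}_{A\in\mathcal U}S(A)$.

Let $\mathcal K$ now have families as objects. A morphism from $(Z,R)$ to $(X,S)$ is a pair $(h,t)$, consisting of a Boolean homomorphism $h\colon PX\to PZ$ and maps

$$t_A\colon S(A)\to R(hA)\qquad(A\subseteq X)$$

that commute with $\mathrm{res}$. Pairs compose in the evident way. Put $J(p,\phi)=(p^{-1},t)$, where the $z$-component of $t_A$ is $\phi_z\circ\mathrm{pr}_{pz}$.

To give $h$ is to give an ultrafilter $\mathcal U_z=\{A:z\in hA\}$ for each $z\in Z$. To give $t$ is then to give, for each $z$, compatible maps $S(A)\to R_z$ for $A\in\mathcal U_z$; that is, a map $\prod_{\mathcal U_z}S\to R_z$. This is natural in $(Z,R)$, so $J$ has the right adjoint

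$$V(X,S)=\bigl(UX,\ (\textstyle\prod_{\mathcal U}S)_{\mathcal U\in UX}\bigr).$$

The induced monad is the *ultraproduct monad* of Ellerman [6] and Kennison [9]. The remark after the proof confirms that it agrees with the description in [11].

*Proof of Theorem 2.* A map $(X,S)\to(B,Q)$ amounts to a partition $f\colon X\to B$, with blocks $A_b$, together with maps $q_b\colon Q_b\to S(A_b)$. Write it as $[f,q]$. Its composite with $(\theta,\psi)\colon(B,Q)\to(B',Q')$ is $[\theta f,q']$, where $q'$ is determined by

$$\mathrm{res}\circ q'_{\theta b}=q_b\circ\psi_b\qquad(b\in B). \tag{5}$$

A pair $(h,t)$ acts on such maps block by block:

$$(A_b,\ q_b)_{b\in B}\longmapsto(hA_b,\ t_{A_b}\circ q_b)_{b\in B}.$$

This action is a cone by (5), since $h$ preserves finite unions and $t$ commutes with $\mathrm{res}$. It respects composition, and $J(p,\phi)$ acts by precomposition with $(p,\phi)$. As in Section 3, it remains to show that every cone $\alpha\colon(Z,R)\rightsquigarrow(X,S)$ is the action of exactly one pair.

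For $f\colon X\to B$ with $B\in\mathcal B$, let

$$\bar f=[f,\mathrm{id}]\colon(X,S)\to\bigl(B,(S(f^{-1}b))_{b\in B}\bigr),$$

and write $\alpha\bar f=[f',t^f]$. For $\theta\colon B\to B'$ in $\mathcal B$ we have $\overline{\theta f}=(\theta,\mathrm{res})\circ\bar f$. The cone condition and (5) give

$$(\theta f)'=\theta f',\qquad \mathrm{res}\circ t^{\theta f}_{\theta b}=t^f_b\circ\mathrm{res}. \tag{6}$$

By the first equation and the Proposition, $f\mapsto f'$ is the blockwise action of a unique homomorphism $h$. We are then forced to put $t_A=t^{\chi_A}_1$. Now make two substitutions in the second equation, the same two as in [11, Lemma 8.1].

- Take $\theta=\chi_{\{b\}}$. Both restrictions are identities, so $t^f_b=t_{f^{-1}b}$.
- Given $A\subseteq C\subseteq X$, choose $f\colon X\to\Omega$ with $f^{-1}(1)=A$ and $f^{-1}(2)=C\setminus A$. Taking $\theta=\chi_{\{1,2\}}$ and $b=1$ gives $\mathrm{res}\circ t_C=t_A\circ\mathrm{res}$.

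So $(h,t)$ is a morphism of $\mathcal K$, and its action agrees with $\alpha$ on every $\bar f$. Every $[f,q]$ equals $(1_B,q)\circ\bar f$, so the two cones agree everywhere. $\blacksquare$

Although $\mathbf{Fam}_{\mathcal B}(\mathcal E)$ may be large, the proof shows that the cones between two objects are parametrized by a set.

**Remark.** By (1), $V(p,\phi)$ consists of $Up$ and the maps of ultraproducts induced by $S(A)\to R(p^{-1}A)$. The unit consists of the principal ultrafilters and the canonical isomorphisms $\prod_{\eta(x)}S\cong S_x$. These are the functor and unit specified in [11, §8].

The multiplication is not written out there, but only one is possible (compare [11, Proposition 5.3]). To see this, let $\mu'$ be any multiplication for $(V,\eta)$, and let $g$ be a map into $Y\in\mathbf{Fam}_{\mathcal B}(\mathcal E)$. Ultrafilters on finite sets are principal, so $\eta_Y$ has an inverse $e$. The unit law gives $\mu'_Y=Ve$, and (2) gives $\pi_g=e\circ Vg$. Hence

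$$\pi_g\circ\mu'=e\circ\mu'_Y\circ VVg=e\circ V\pi_g=\pi_{\pi_g},$$

so $\mu'=\mu$ by (2).

## 5. Double duals

For completeness, here is the linear case by the same method.

**Theorem 3** (Leinster [11, Theorem 7.5]). *Over a field $k$, the codensity monad of the inclusion of finite-dimensional vector spaces into all vector spaces is the double dualization monad.*

*Proof.* Let the morphisms of $\mathcal K$ from $Z$ to $X$ be the linear maps $h\colon X^*\to Z^*$, and put $Jp=p^*$. The right adjoint of $J$ is $X\mapsto X^{**}$, and the induced monad is double dualization.

For finite-dimensional $B$ we have $\mathrm{Hom}(X,B)=X^*\otimes B$, so $h$ acts as the cone $h\otimes1_B$. This action respects composition, and $p^*$ acts by precomposition with $p$.

Conversely, given a cone $\alpha$, we are forced to put $h\xi=\alpha\xi$ for $\xi\in X^*$. Then $\beta\circ\alpha f=h(\beta f)$ for all $f\colon X\to B$ and $\beta\in B^*$. Taking $f=(\xi,\xi')\colon X\to k^2$ and letting $\beta$ vary gives $h(a\xi+b\xi')=a\,h\xi+b\,h\xi'$, so $h$ is linear. The same equation shows that $\alpha$ is the action of $h$, since functionals separate the points of $B$. Thus $\mathcal K\cong\mathbf{Cone}$, compatibly with $J$. $\blacksquare$
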